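\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
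\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Stability of direct images]{Stability of direct images\\ in ranks divisible by the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beauville conjectured that the direct image of a general vector bundle
under a finite map of curves is stable if the target has genus at
least two. We prove this in characteristic $p$ for every finite map,
in all degrees and all ranks divisible by $p$. Furthermore, we deduce
the conjecture in characteristic zero whenever the covering curve has
potentially good reduction at a prime dividing the rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $f \colon X \to Y$ be a finite morphism of degree $n$ between
smooth connected projective curves over an algebraically closed field
$k$, and suppose that $Y$ has genus $g \ge 2$. If $V$ is a vector
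bundle of rank $r$ over $X$, then $f_* V$ is a vector bundle of rank
$nr$ over $Y$ with the same Euler characteristic. It need not be
stable when $V$ is, as one sees by taking $V = \cO_X$. In connection
with the existence of theta divisors, Beauville made the following
conjecture for complex curves; see \cite{B1} and
\cite[Conjecture 6.5]{B2}.

\begin{conjecture} \label{conj}
If $V$ is a general vector bundle of rank $r$ and degree $d$ over $X$,
then $f_* V$ is stable.
\end{conjecture}

Only the bundle is assumed to be general here, and $f$ is arbitrary.
As stability is an open condition, the problem is to find a single $V$
of the given rank and degree whose direct image is stable.

The earliest results are those of Beauville himself (see also the
account in \cite[\S 1]{CLV1}).

\begin{proposition}[Beauville \cite{B1}] \label{known1}
Over $\mathbb{C}$, Conjecture \ref{conj} holds if $f$ is \'etale. It
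holds for $r = 1$ if $|\chi(V)| < g + g^2/n$, or if
$n < (1 + \sqrt{3})g - 1$. \qed
\end{proposition}

More recently, the conjecture was proven for general covers, by
degenerating $X$ to a nodal curve whose normalization is \'etale over
$Y$.

\begin{proposition}[Coskun--Larson--Vogt \cite{CLV1}]
Suppose that the characteristic of $k$ is zero or greater than $n$.
Then Conjecture \ref{conj} holds if $f$ is general in any component of
the Hurwitz space of covers of $Y$. \qed
\end{proposition}

In positive characteristic, the Frobenius morphism is also understood.
After work of Lange and Pauly \cite{LP} on line bundles, Mehta and
Pauly \cite{MP} showed that its direct image preserves semistability,
and Sun independently obtained the following.

\begin{proposition}[Sun {\cite[Theorem 2.2]{Sun}}] \label{Sun}
For a curve of genus at least two, the direct image of a stable bundle
under the relative Frobenius morphism is stable. \qed
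\end{proposition}

For an arbitrary ramified cover, the conjecture has remained open; see
the survey \cite{CLV2}. One difficulty is that a given cover need not
admit any degeneration. In this paper, we settle the case where the
characteristic divides the rank.

\begin{theorem} \label{thm1}
Suppose that $k$ has characteristic $p > 0$. Then Conjecture
\ref{conj} holds for every finite morphism $f \colon X \to Y$ with
$g \ge 2$, every rank $r$ divisible by $p$, and every degree $d$.
\end{theorem}

There is no condition on the degree or the ramification of $f$, which
may be wild or inseparable. For example, in characteristic two the
conjecture holds in all even ranks.

Next, we lift this result to characteristic zero. A somewhat more
general statement is given in Theorem \ref{lifting}.

\begin{theorem} \label{thm2}
Let $f \colon X \to Y$ be defined over $\overline{\mathbb{Q}}$, with
$g \ge 2$. Suppose that $X$ has potentially good reduction at some
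place above a prime $p$. Then Conjecture \ref{conj} holds for $f$ in
every rank divisible by $p$ and every degree.
\end{theorem}

Thus the conjecture holds in all even ranks if $X$ has potentially
good reduction at a place above $2$. This applies to every map to a
curve of genus at least two from a Fermat curve of odd degree, or from
a modular curve $X_0(N)$, $X_1(N)$ or $X(N)$ with $N$ odd. If $X$ has
potentially good reduction everywhere, then the conjecture holds in
all ranks $r \ge 2$.

We do not prove Conjecture \ref{conj} in full. Our method does not
reach line bundles of arbitrary degree, and in characteristic zero it
needs a hypothesis on the reduction; see Remark \ref{limits}.

The main point of the proof is that in characteristic $p$, the rank
can be exchanged for a degeneration of the base. If $g \ge 2$, then
$Y$ has a purely inseparable cover $Y'$ of degree $p$ which is
singular over a prescribed point, but which behaves numerically like
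an \'etale cover. A general rank one sheaf upstairs then has $n$ free
gluing parameters at the singular point. When these tend to infinity,
a cuspidal cubic splits off, and Riemann--Roch on this cubic restricts
the fiber of a destabilizing subbundle. The restriction is just strong
enough to reduce the problem, by elementary transformations and the
Euclidean algorithm, to the case of integral slope.

Here is the plan of the paper. In \S 2, we bound the degrees of
subbundles of the direct image of a general line bundle in terms of
their position in one fiber (Proposition \ref{bound}). In \S 3, we use
this bound to prove stability over a curve with a cusp (Theorem
\ref{cusp}). These two sections are valid in any characteristic. In
\S 4, we construct $Y'$ and prove Theorems \ref{thm1} and \ref{thm2}.
Two lemmas stated in \S 2, one on integral slopes and one from linear
algebra, are proven in \S 5.

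We express stability through the ratio $\chi/\rk$. So a torsion free
sheaf $E$ on an integral projective curve is \emph{stable} if
$\chi(F)/\rk F < \chi(E)/\rk E$ for every subsheaf $F$ with
$0 < \rk F < \rk E$. Stability of the geometric fibers is an open
condition in flat families \cite[Proposition 2.3.1]{HL}.

\section{Elementary transformations and degrees of subbundles}

In this section and the next, $f \colon X \to Y$ is a
\emph{separable} morphism of degree $n$, and $g \ge 2$.

\subsection{Direct images of integral slope}

We first recall two standard facts. The second is a case of the bound
of Mukai and Sakai \cite{MS} on maximal subbundles.

\begin{lemma} \label{twist}
Let $A$ be a nonzero vector bundle over $Y$.
\begin{enumerate}
\item If $\chi(A) = 0$ and $H^0(Y, A) = 0$, then
$\{ \alpha \in \Pic^0(Y) : H^0(Y, A \otimes \alpha) \ne 0 \}$ is the
support of an ample divisor.
\item If $\chi(A) = -1$, then $H^0(Y, A \otimes \alpha) \ne 0$ for
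some $\alpha \in \Pic^0(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cP$ be a normalized Poincar\'e bundle over $Y \times \Pic^0(Y)$,
and let $q$ be the second projection. By Grothendieck--Riemann--Roch,
the Chern character of $Rq_*(A \otimes \cP)$ is numerically equivalent
to $\chi(A) - (\rk A)\theta$, where $\theta$ is the principal
polarization. In (1), the locus is therefore the support of a
determinantal divisor of class $(\rk A)\theta$. If (2) failed, then
$R^1 q_*(A \otimes \cP)$ would be a line bundle with Chern character
$1 + (\rk A)\theta$. This would give $\theta^2 \equiv 0$, which is
false for $g \ge 2$.
\end{proof}

\begin{lemma} \label{integral}
If $L$ is a general line bundle over $X$ with $\chi(L)$ a given
multiple of $n$, then $f_* L$ is stable.
\end{lemma}

Over $\mathbb{C}$, this is contained in Proposition \ref{known1}. We
give a proof in all characteristics in \S \ref{proofintegral}.

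\subsection{Coordinate subspaces}

Write $[n] = \{1, \ldots, n\}$. For $S \subseteq [n]$, let
$k^S \subseteq k^n$ be the coordinate subspace and
$\pr_S \colon k^n \to k^S$ the projection. For a linear subspace
$\Phi \subseteq k^n$, we define
\[
\lambda_S(\Phi) := \dim \pr_S(\Phi) - \dim (\Phi \cap k^S) \ \ge \ 0.
\]
This number vanishes exactly when $\Phi$ is the direct sum of its
intersections with $k^S$ and $k^{[n] \setminus S}$.

\begin{lemma} \label{Euclid}
For each integer $\ell$ with $0 \le \ell < n$, there is a partition
$[n] = S_1 \sqcup \cdots \sqcup S_m$ with the following property. For
every subspace $\Phi \subseteq k^n$, there is a subset
$T \subseteq [n]$ with $|T| = \ell$ and
\[
\dim (\Phi \cap k^T) \ \ge \ \frac{\ell}{n} \dim \Phi - \max_j \lambda_{S_j}(\Phi).
\]
\end{lemma}

The proof is in \S \ref{proofEuclid}.

\subsection{A bound on subbundles} \label{setup}

Fix a point $y \in Y$ whose preimage consists of $n$ distinct points
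$x_1, \ldots, x_n$. Let $L$ be a line bundle over $X$, and put
$E = f_* L$. We choose a local generator of $L$ at each $x_i$. This
identifies the fiber $E|_y = \bigoplus_i L|_{x_i}$ with $k^n$.

For $T \subseteq [n]$, consider the elementary transformation
\[
E_T := f_* \Big( L \Big( \sum_{i \in T} x_i \Big) \Big).
\]
We have $E \subseteq E_T \subseteq E(y)$, and $E_T / E$ is the
subspace $k^T$ of $E(y)/E \cong k^n$. If $F \subseteq E$ is a
subbundle, then its saturation in $E_T$ is $F_T = F(y) \cap E_T$.
Hence
\begin{equation} \label{saturation}
\chi(F_T) = \chi(F) + \dim (F|_y \cap k^T).
\end{equation}

Now write $\chi(L) + \ell = cn$, where $c$ and $\ell$ are integers and
$0 \le \ell < n$. Let $S_1, \ldots, S_m$ be the partition given by
Lemma \ref{Euclid} for this $\ell$.

\begin{proposition} \label{bound}
Let $L$ be a general line bundle of any degree. Let $F \subset E$ be a
subbundle of rank $a$ with $0 < a < n$, and let $\Phi \subset k^n$ be
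any subspace of dimension $a$. Then
\[
\chi(F) \ \le \ \frac{a}{n} \chi(E) - 1 + \max_j \lambda_{S_j}(\Phi)
+ \big( \dim (F|_y + \Phi) - a \big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{integral}, the finitely many bundles $E_T$ with
$|T| = \ell$ are all stable. Since $\chi(E_T) = cn$, it follows that
$\chi(F_T) \le ca - 1$ for each such $T$. Choose $T$ as in Lemma
\ref{Euclid}. The codimension of $F|_y \cap \Phi$ in $\Phi$ is
$b := \dim(F|_y + \Phi) - a$, so
\[
\dim (F|_y \cap k^T) \ \ge \ \dim (\Phi \cap k^T) - b
\ \ge \ \frac{a \ell}{n} - \max_j \lambda_{S_j}(\Phi) - b.
\]
We conclude by (\ref{saturation}), since
$ca - a\ell/n = a\chi(E)/n$.
\end{proof}

\section{Stability over a cuspidal curve} \label{cuspsection}

We keep the notation of \S \ref{setup}. Let $t$ be a local parameter
at $y$, and hence at each $x_i$. Let $Y^c$ be the curve obtained by
pinching $Y$ to an ordinary cusp at $y$. Its structure sheaf consists
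of the functions on $Y$ whose differential vanishes at $y$.

The local generators of $L$ give a basis $e_1, \ldots, e_n$ of
$E/E(-2y)$ over $k[t]/(t^2)$. For $u = (u_1, \ldots, u_n) \in k^n$,
let $E_u \subset E$ be the subsheaf of sections $\sigma$ such that
\begin{equation} \label{gluing}
\sigma \equiv \sum_{i=1}^n a_i (1 + u_i t) e_i \pmod{t^2}
\qquad \hbox{for some } a_1, \ldots, a_n \in k.
\end{equation}
This is a vector bundle of rank $n$ over $Y^c$, since any lifts of the
elements $(1 + u_i t)e_i$ form a frame near the cusp. Its pullback to
$Y$ is $E$, and
\[
\chi(E_u) = \chi(E) - n.
\]
The line bundle $\det E_u \subset \det E$ is defined by the analogous
condition with the single parameter $\sum_i u_i$. As the automorphisms
of $\det E$ are constants, we have
\begin{equation} \label{det}
\det E_u \cong \det E_{u'} \quad \hbox{if and only if} \quad \sum_i u_i = \sum_i u_i'.
\end{equation}

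\begin{theorem} \label{cusp}
Let $L$ be a general line bundle of any degree over $X$. Then for
general $u \in k^n$, the bundle $E_u$ is stable over $Y^c$.
\end{theorem}

We will prove this by letting $u$ tend to infinity, so that the cusp
moves onto a tail of arithmetic genus one. The use of cusps and
elliptic tails is familiar from the work of Eisenbud and Harris
\cite{EH1, EH2}.

\subsection{Sheaves on the cuspidal cubic}

Let $C$ be the projective line with coordinate $s$, pinched to a cusp
at $s = 0$. This is a plane cubic, so $\omega_C \cong \cO_C$. For
$w \in k$, let $M_w$ be the sheaf of regular functions $\varphi$ on
$\pp^1$ with $\varphi'(0) = w \varphi(0)$. It is a line bundle of
degree zero over $C$, trivialized away from the cusp. We have
$M_0 = \cO_C$ and $M_w \otimes M_{w'} = M_{w + w'}$, and
$H^0(C, M_w) = 0$ for $w \ne 0$.

Choose $v \in k^n$ such that $v_i = v_{i'}$ if and only if $i$ and
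$i'$ lie in the same part $S_j$. Put $M = \bigoplus_{i} M_{v_i}$. The
fiber of $M$ at the smooth point $s = \infty$ is $k^n$.

\begin{lemma} \label{tail}
Let $G \subseteq M$ be a saturated subsheaf, and let
$\Phi = G|_\infty \subseteq k^n$. Then
$\lambda_{S_j}(\Phi) \le -\chi(G)$ for every $j$.
\end{lemma}

\begin{proof}
Write $S = S_j$, and let $w$ be the common value of $v_i$ for
$i \in S$. Put
\[
G' := G \otimes M_{-w} \ \subseteq \ \bigoplus_i M_{v_i - w}.
\]
Then $\chi(G') = \chi(G)$ and $G'|_\infty = \Phi$. The global sections
of $\bigoplus_i M_{v_i - w}$ are the constant vectors in $k^S$, so
\[
h^0(C, G') \le \dim (\Phi \cap k^S).
\]
For $i \in S$, the $i$-th projection is a homomorphism
$G' \to \cO_C$. At $\infty$, these homomorphisms span a space of
linear forms on $\Phi$ of dimension $\dim \pr_S(\Phi)$. By Serre
duality,
\[
h^1(C, G') = \dim \Hom(G', \cO_C) \ge \dim \pr_S(\Phi).
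\]
Subtracting the two inequalities gives the result.
\end{proof}

\subsection{The degeneration}

Let $\varepsilon$ be the coordinate on $\Aff^1$, and let $\cS$ be the
blowup of $Y \times \Aff^1$ at $(y, 0)$. The strict transform $\Sigma$
of $\{y\} \times \Aff^1$ has local equation $s = t/\varepsilon$, and
its first order neighborhood is
$2\Sigma = \Spec k[\varepsilon, s]/(s^2)$. Let $\cC$ be the surface
obtained by pinching $\cS$ along $\Sigma$. Its functions are those
whose restriction to $2\Sigma$ does not involve $s$. Similarly, let
$\cE$ be the sheaf of sections of the pullback of $E$ to $\cS$ whose
restriction to $2\Sigma$ has the form
\[
\sum_{i=1}^n a_i(\varepsilon) (1 + v_i s) e_i.
\]
As before, $\cE$ is a vector bundle over $\cC$.

The family $\cC \to \Aff^1$ is proper and flat. Both $\cO_\cC$ and
$\cE$ are kernels of surjections onto free $\cO_\Sigma$-modules, so
their formation commutes with base change. Thus the fibers are as
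follows.
\begin{itemize}
\item For $\varepsilon \ne 0$, the curve is $Y^c$ and the bundle is
$E_{v/\varepsilon}$.
\item For $\varepsilon = 0$, the curve is $Y \cup C$, where $y \in Y$
and $\infty \in C$ are joined in a node. The bundle is
$\cE_0 = \Ker (E \oplus M \to k^n)$, where the map takes the
difference of the two values at the node.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{cusp}]
The bundles $E_u$ form a flat family over $\Aff^n$. By openness of
stability, it is enough to show that $E_{v/\varepsilon}$ is stable
over the algebraic closure of $k(\varepsilon)$.

Let $H \subset E_{v/\varepsilon}$ be a subsheaf of rank $a$ with
$0 < a < n$. It is defined over a finite extension of
$k(\varepsilon)$. Choose a discrete valuation ring $R$ of this
extension which dominates the local ring of $\Aff^1$ at $0$. Then $H$
extends to a subsheaf of $\cE_R$ whose quotient is flat over $R$. Its
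special fiber is a subsheaf $H_0 \subset \cE_0$ with
$\chi(H_0) = \chi(H)$. The local rings of $\cC_R$ at the generic
points of $Y$ and $C$ are discrete valuation rings, so $H_0$ has rank
$a$ on both components.

Let $F \subset E$ and $G \subset M$ be the saturated subsheaves which
agree with $H_0$ at the generic points of $Y$ and $C$ respectively.
Put $\Phi = G|_\infty$. Then $H_0$ is contained in the kernel of the
surjection $F \oplus G \to F|_y + \Phi$, with quotient of finite
length. By Proposition \ref{bound} and Lemma \ref{tail},
\begin{align*}
\chi(H) \ &\le \ \chi(F) + \chi(G) - \dim (F|_y + \Phi) \\
&\le \ \frac{a}{n}\chi(E) - 1 - a + \max_j \lambda_{S_j}(\Phi) + \chi(G) \\
&\le \ \frac{a}{n} \big( \chi(E) - n \big) - 1.
\end{align*}
Since $\chi(E_{v/\varepsilon}) = \chi(E) - n$, the subsheaf $H$ does
not destabilize.
\end{proof}

\section{Direct images in rank divisible by $p$}

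In this section, $k$ has characteristic $p > 0$. Let $\tY$ be the
smooth projective curve with function field $k(Y)^{1/p}$. It has genus
$g$, and the natural map $\Fr \colon \tY \to Y$ is its relative
Frobenius morphism. We fix a point $y \in \tY$, and write $\tY^c$ for
the curve obtained by pinching $\tY$ at $y$. Functions on $Y$ have
zero differential on $\tY$, so $\Fr$ factors through a morphism
$\rho \colon \tY^c \to Y$.

\subsection{A singular inseparable cover}

The following construction uses the sheaf of locally exact
differentials studied by Raynaud \cite{Ray}. The filtration in part
(2) is the analogue for $Y'$ of the canonical filtration of Joshi,
Ramanan, Xia and Yu \cite[\S 5]{JRXY}.

\begin{lemma} \label{cover}
There are a line bundle $\Lambda$ of degree zero over $Y$ and a
factorization $\tY^c \to Y' \stackrel{\pi}{\to} Y$ of $\rho$, where
$Y'$ is an integral curve birational to $\tY^c$ and $\pi$ is finite
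and flat of degree $p$, with the following properties.
\begin{enumerate}
\item The bundle $\pi_* \cO_{Y'}$ has a filtration with quotients
$\Lambda^j$ for $0 \le j < p$.
\item For every coherent sheaf $N$ on $Y'$, the sheaf $\pi^* \pi_* N$
has a filtration with quotients $N \otimes \pi^* \Lambda^j$ for
$0 \le j < p$. The quotient with $j = 0$ is given by the natural map
$\pi^* \pi_* N \to N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $B = \Fr_* \cO_{\tY} / \cO_Y$ is a vector bundle of rank
$p - 1$ with $\chi(B) = 0$. The subsheaf
$B' = \rho_* \cO_{\tY^c} / \cO_Y$ has colength one, so
$\chi(B') = -1$. Since $g \ge 2$, Lemma \ref{twist} (2) gives an
invertible subsheaf $\Lambda \subseteq B'$ of degree zero.

Locally on $Y$, let $z \in \rho_* \cO_{\tY^c}$ lift a generator of
$\Lambda$. Any other such element has the form $az + b$ with
$a \in \cO_Y^*$ and $b \in \cO_Y$. Hence the algebras $\cO_Y[z]$ glue
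to a subalgebra $\cO'$ of $\rho_* \cO_{\tY^c}$, and we set
$Y' = \Spec \cO'$. We have $z \notin k(Y)$ and $z^p \in \cO_Y$, so
$\cO'$ has local basis $1, z, \ldots, z^{p-1}$ over $\cO_Y$. Filtering
by the degree in $z$, we obtain (1).

For (2), put $\delta = z \otimes 1 - 1 \otimes z$ in
$\cO' \otimes_{\cO_Y} \cO'$. Then $\delta^p = 0$, and
$1, \delta, \ldots, \delta^{p-1}$ is a basis of this algebra over its
second factor. Replacing $z$ by $az + b$ multiplies $\delta$ by $a$.
Therefore the powers of $\delta$ define a filtration of
\[
\pi^* \pi_* N = (\cO' \otimes_{\cO_Y} \cO') \otimes_{\cO'} N
\]
which does not depend on $z$. The $j$-th quotient is locally
$\delta^j \otimes N$, and the two actions of $\cO'$ on it agree. Its
transition functions identify it with $N \otimes \pi^* \Lambda^j$.
\end{proof}

\subsection{Descent of stability}

The first half of the next proof follows Sun's proof of Proposition
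\ref{Sun}.

\begin{proposition} \label{descent}
Let $N$ be a stable vector bundle over $\tY^c$. Then $\rho_* N$ is
semistable. If it is not stable, then $N \cong \rho^* W$ for some
vector bundle $W$ over $Y$.
\end{proposition}

\begin{proof}
Let $n$ be the rank of $N$. We regard $N$ as a sheaf on $Y'$, so that
$\rho_* N = \pi_* N$. The saturation of any $\cO_{Y'}$-submodule
$N' \subseteq N$ is an $\cO_{\tY^c}$-submodule. Hence
\begin{equation} \label{sub}
\chi(N') \le \frac{\rk N'}{n} \, \chi(N),
\end{equation}
with equality only if $N' = 0$ or $N' = N$.

Let $W \subseteq \pi_* N$ be a subbundle of rank $w > 0$. As $\pi$ is
flat, $\pi^* W$ is a subsheaf of $\pi^* \pi_* N$. By Lemma
\ref{cover} (2), it has a filtration with quotients
$N_j \otimes \pi^* \Lambda^j$, where $N_j \subseteq N$ and
$\sum_j \rk N_j = w$. Since $\Lambda$ has degree zero, Lemma
\ref{cover} (1) and (\ref{sub}) give
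\begin{equation} \label{chain}
p \, \chi(W) = \chi(W \otimes \pi_* \cO_{Y'}) = \chi(\pi^* W)
= \sum_{j=0}^{p-1} \chi(N_j) \le \frac{w}{n} \, \chi(N).
\end{equation}
As $\pi_* N$ has rank $pn$, it is semistable.

Suppose that it is not stable. Then we may take $W$ to be stable of
the same slope as $\pi_* N$, with $w < pn$. Equality holds in
(\ref{chain}), so each $N_j$ is $0$ or $N$. In particular, $n$ divides
$w$. The map $\pi^* W \to N$ is nonzero and has image $N_0$, so it is
surjective. Taking direct images, we get a surjection
\[
W \otimes \pi_* \cO_{Y'} \to \pi_* N
\]
of semistable bundles of the same slope. The Jordan--H\"older factors
of the source are the bundles $W \otimes \Lambda^j$. Thus every
Jordan--H\"older factor of $\pi_* N$ has rank $w$, and $w$ divides
$pn$. Since $p$ is prime, we must have $w = n$. Now $\rho^* W \to N$
is a surjection of vector bundles of the same rank, and so it is an
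isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

If $f_* V$ is stable then so is $V$, and the moduli space of stable
bundles of given rank and degree over $X$ is irreducible. Hence it is
enough to find, for each integer $\chi$, one bundle $V$ of rank $r$
with $\chi(V) = \chi$ and $f_* V$ stable. We do this in three steps.

\smallskip
\noindent \textit{Step 1}. Suppose that $f$ is separable and $r = p$.
Let $\tX$ be the curve with function field $k(X)^{1/p}$, and let
$\Fr_X \colon \tX \to X$ be the natural map. Then $f$ induces a
separable morphism $\tilde{f} \colon \tX \to \tY$ of degree $n$ with
$f \circ \Fr_X = \Fr \circ \tilde{f}$. Choose the point $y \in \tY$
outside the branch locus of $\tilde{f}$, and let $L$ be a general line
bundle over $\tX$ with $\chi(L) = \chi + n$.

We apply \S \ref{cuspsection} to $\tilde{f}$ and
$E = \tilde{f}_* L$. By Theorem \ref{cusp}, the bundle $E_u$ over
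$\tY^c$ is stable for general $u$. If $E_u \cong \rho^* W$, then
$\Fr^* \det W \cong \det E$. The kernel of $\Fr^*$ on $\Pic(Y)$ is
killed by $p$, so this leaves only finitely many possibilities for
$\det W$. By (\ref{det}), it leaves only finitely many possibilities
for $\sum_i u_i$. Hence $\rho_* E_u$ is stable for general $u$, by
Proposition \ref{descent}.

Now (\ref{gluing}) consists of one linear condition at each point
$x_i \in \tX$. Let $V \subset (\Fr_X)_* L$ be the subsheaf defined by
these $n$ conditions. It is an $\cO_X$-submodule, because functions on
$X$ have zero differential on $\tX$. Thus $V$ is a vector bundle of
rank $p$ over $X$, with $\chi(V) = \chi$ and $f_* V = \rho_* E_u$.

\smallskip
\noindent \textit{Step 2}. Suppose that $f$ is separable and $r = pm$
with $m \ge 2$. As in \cite{B1}, we pass to a cover of $X$. Let
$h \colon X_1 \to X$ be a connected separable cover of degree $m$. For
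instance, one can adjoin a root of the Eisenstein polynomial
$Z^m + \tau Z + \tau$, where $\tau$ is a local parameter at a point of
$X$. By Step 1, there is a bundle $V_1$ of rank $p$ over $X_1$ with
$\chi(V_1) = \chi$ and $(f \circ h)_* V_1$ stable. We take
$V = h_* V_1$.

\smallskip
\noindent \textit{Step 3}. In general, let $q$ be the inseparable
degree of $f$. Then $k(X)$ is a separable extension of $k(Y)^{1/q}$.
So $f$ is a separable morphism onto a curve of genus $g$, followed by
a sequence of relative Frobenius morphisms. The theorem follows from
Steps 1 and 2 and Proposition \ref{Sun}. \qed

\subsection{Lifting to characteristic zero}

Let $R$ be a complete discrete valuation ring with residue field $k$,
fraction field $K$ and uniformizer $\varpi$.

\begin{theorem} \label{lifting}
Let $f \colon X \to Y$ be a finite morphism of smooth, projective,
geometrically connected curves over $K$, where $Y$ has genus
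$g \ge 2$. Suppose that it extends to a morphism
$f \colon \cX \to \cY$ of flat projective models over $R$ such that
\begin{enumerate}
\item $\cY$ is smooth over $R$;
\item $\cX_k$ is a nodal curve with smooth components, exactly one of
which dominates $\cY_k$.
\end{enumerate}
Then Conjecture \ref{conj} holds for $f$ over $\overline{K}$, in every
rank $r$ divisible by $p$ and every degree.
\end{theorem}

\begin{proof}
Let $X_0$ be the dominating component and $f_0 \colon X_0 \to \cY_k$
the induced map. Let $Z$ be the union of the other components, which
may be empty, and put $\Delta = X_0 \cap Z$. Fix an integer $\chi$. By
Theorem \ref{thm1}, there is a bundle $V_0$ of rank $r$ over $X_0$
with $\chi(V_0) = \chi$ and $f_{0*} V_0$ stable.

There is a line bundle $N$ over $Z$ with $H^0(Z, N) = H^1(Z, N) = 0$.
Indeed, start with any $N$ such that $H^1(Z, N) = 0$. If $N$ has a
nonzero section, choose a smooth point $z$ where it does not vanish.
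Replacing $N$ by $N(-z)$ lowers $h^0$ by one and keeps $h^1 = 0$, and
we repeat this until $h^0 = 0$.

Glue $V_0$ to $N(\Delta)^{\oplus r}$ along $\Delta$. This gives a
vector bundle $\cV_k$ over $\cX_k$ and an exact sequence
\[
0 \to N^{\oplus r} \to \cV_k \to V_0 \to 0.
\]
Since $f(Z)$ is finite and $N$ has no cohomology, we get
$f_* \cV_k = f_{0*} V_0$ and $R^1 f_* \cV_k = 0$.

Deformations of a vector bundle over a curve are unobstructed. By
Grothendieck's existence theorem, $\cV_k$ therefore extends to a
vector bundle $\cV$ over $\cX$, and $\chi(\cV_K) = \chi$. Consider the
direct images of the sequence
\[
0 \to \cV \stackrel{\varpi}{\to} \cV \to \cV_k \to 0.
\]
Multiplication by $\varpi$ is surjective on $R^1 f_* \cV$, so this
sheaf vanishes by Nakayama's lemma. Hence $f_* \cV$, which is flat
over $R$, has special fiber $f_{0*} V_0$. By openness of stability,
its geometric generic fiber $f_* \cV_{\overline{K}}$ is stable.
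\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The conjecture for $f$ asserts that a certain open subset of a moduli
space is nonempty. So it is unaffected by extending the algebraically
closed ground field. We may thus assume that $f$ is defined over a
field $K$ as above, and that $X$ has a smooth projective model $\cX$
over $R$. By Liu and Lorenzini \cite[\S 4]{LL}, the curve $Y$ then has
a smooth projective model $\cY$, and $f$ extends to a morphism
$\cX \to \cY$. Hence Theorem \ref{lifting} applies.
\end{proof}

\begin{remark} \label{limits}
(1) The factor $p$ in the rank is spent on passing from $Y$ to $Y'$.
This is why the argument gives nothing for line bundles.

(2) If several components of $\cX_k$ dominate $\cY_k$, then Theorem
\ref{thm1} applies to each of them. However, it is usually impossible
to give all their direct images the required slope, and so the proof
of Theorem \ref{lifting} does not carry over.
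\end{remark}

\section{Proofs of the postponed lemmas}

It remains to prove Lemmas \ref{integral} and \ref{Euclid}. The
characteristic of $k$ is again arbitrary.

\subsection{Stability in integral slope} \label{proofintegral}

As in Beauville's treatment \cite{B1, B2}, the idea is that a
subbundle of the same slope would break the theta divisor of $f_* L$
into two pieces. Step 3 adapts his argument for \'etale covers.

\begin{proof}[Proof of Lemma \ref{integral}]
After twisting by a line bundle from $Y$, it is enough to find one $L$
with $\chi(L) = 0$ and $f_* L$ stable. In Steps 1 and 2, we assume
that $f$ does not factor through a nontrivial connected \'etale cover
of $Y$.

\smallskip
\noindent \textit{Step 1}. We claim that the trace
$\Tr \colon H^0(X, K_X) \to H^0(Y, K_Y)$ is surjective. By Serre
duality, we must show that
$f^* \colon H^1(Y, \cO_Y) \to H^1(X, \cO_X)$ is injective. In
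characteristic zero, this holds because $\cO_Y$ is a direct summand of
$f_* \cO_X$.

In characteristic $p$, the kernel is preserved by Frobenius. If it is
nonzero, it therefore contains a nonzero class which is either fixed
or killed by Frobenius. A fixed class defines a connected \'etale
$\mathbb{Z}/p$-cover of $Y$ which becomes trivial over $X$, contrary
to our assumption. The classes killed by Frobenius correspond
functorially to locally exact regular differentials. But a nonzero
differential has nonzero pullback, since $f$ is separable. This proves
the claim.

\smallskip
\noindent \textit{Step 2}. Let $\gamma$ be the genus of $X$. Let
$\Gamma \subset \Pic^{\gamma - 1}(X)$ be the set of line bundles
$\cO_X(D)$ such that $0 \le D \le \mathrm{div}(\omega)$ for some
nonzero $\omega \in \Ker (\Tr)$. Each $\omega$ gives only finitely
many $D$, so $\dim \Gamma \le \gamma - g - 1$ by Step 1. Hence the
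translates of $\Gamma$ by $f^* \Pic^0(Y)$ sweep out a locus of
dimension at most $\gamma - 1$. Choose
$L \in \Pic^{\gamma - 1}(X)$ outside this locus, with
$H^0(X, L) = 0$.

The bundle $E = f_* L$ has no cohomology, so all its subsheaves have
$\chi \le 0$. Suppose that it is not stable. Then there is an exact
sequence
\[
0 \to F \to E \to Q \to 0
\]
of nonzero bundles with $\chi(F) = \chi(Q) = 0$, and neither $F$ nor
$Q$ has cohomology. Two ample divisors on $\Pic^0(Y)$ always meet,
because $g \ge 2$. By Lemma \ref{twist} (1), there is therefore an
$\alpha \in \Pic^0(Y)$ such that
\[
h^0(Y, F \otimes \alpha) > 0 \quad \hbox{and} \quad
h^1(Y, Q \otimes \alpha) = h^0(Y, Q \otimes \alpha) > 0.
\]
Put $L' = L \otimes f^* \alpha$. We obtain a nonzero section $\sigma$
of $f_* L'$ lying in $F \otimes \alpha$, and a nonzero map
$\psi \colon f_* L' \to K_Y$ vanishing on $F \otimes \alpha$. By
duality for $f$, we have $\psi = \Tr \circ f_* \tau$ for a nonzero map
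$\tau \colon L' \to K_X$. Then $\tau(\sigma)$ is a nonzero
differential on $X$ with trace $\psi(\sigma) = 0$, and its divisor
contains that of $\sigma$. Thus $L' \in \Gamma$, contradicting the
choice of $L$.

\smallskip
\noindent \textit{Step 3}. For arbitrary separable $f$, write
$f = h \circ f_1$, where $h \colon Y_1 \to Y$ is a connected \'etale
cover of the largest possible degree $m$. By Step 2, there is an $L$
with $\chi(L) = 0$ such that $E_1 = f_{1*} L$ is stable. We will show
that
\[
h_* (E_1 \otimes \alpha) = f_* (L \otimes f_1^* \alpha)
\]
is stable for general $\alpha \in \Pic^0(Y_1)$.

Let $q \colon Y_2 \to Y$ be the Galois closure of $h$, and let
$\sigma_1, \ldots, \sigma_m \colon Y_2 \to Y_1$ be the distinct
morphisms over $Y$. Then
\begin{equation} \label{conjugates}
q^* h_* (E_1 \otimes \alpha) = \bigoplus_{i=1}^m \sigma_i^* E_1 \otimes \sigma_i^* \alpha.
\end{equation}
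The summands are semistable of the same slope, so
$h_*(E_1 \otimes \alpha)$ is semistable.

For $i \ne j$, the homomorphism
$\alpha \mapsto \sigma_i^* \alpha \otimes \sigma_j^* \alpha^{-1}$ is
not constant. For otherwise, by duality of Jacobians, the class of
$\sigma_i(z) - \sigma_j(z)$ would be independent of $z \in Y_2$.
Translation by this class would preserve the curve
$Y_1 \subset \Pic^1(Y_1)$. As $Y_1$ has genus at least two, it would
also preserve the theta divisor. So the class would be zero, and
$\sigma_i = \sigma_j$.

On the other hand, if the $i$-th and $j$-th summands in
(\ref{conjugates}) have a common Jordan--H\"older factor, then by
taking determinants we see that
$\sigma_i^* \alpha \otimes \sigma_j^* \alpha^{-1}$ lies in a finite
set depending only on $E_1$. Hence for general $\alpha$, no two
summands have a common factor.

Now let $W$ be a subbundle of $h_*(E_1 \otimes \alpha)$ with
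$\chi(W) = 0$. By the above, $q^* W$ is the direct sum of its
intersections with the summands in (\ref{conjugates}). So its generic
fiber is a module over $k(Y_1) \otimes_{k(Y)} k(Y_2) = k(Y_2)^m$, and
the generic fiber of $W$ is a vector space over $k(Y_1)$. Therefore
$W = h_* W_1$ for a subbundle $W_1 \subseteq E_1 \otimes \alpha$ with
$\chi(W_1) = 0$. By stability of $E_1$, either $W_1 = 0$ or
$W_1 = E_1 \otimes \alpha$.
\end{proof}

\subsection{A partition from the Euclidean algorithm} \label{proofEuclid}

The Euclidean algorithm enters here much as it does in Atiyah's
classification \cite{At} of bundles over a curve of genus one.

\begin{proof}[Proof of Lemma \ref{Euclid}]
If $\ell = 0$, we take any partition and $T = \emptyset$. Suppose then
that $\ell > 0$, and consider a rectangle of unit cells with $\ell$
rows and $n - \ell$ columns. Cut a largest possible square off one
end, and repeat this with the remaining rectangle until nothing is
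left. Let $b_1, \ldots, b_{m-1}$ be the side lengths of the squares.
Each cut before the last lowers the sum of the height and the width by
the corresponding $b_j$, and just before the last cut this sum is
$2b_{m-1}$. Hence
\[
b_1 + \cdots + b_{m-1} = n - b_{m-1} < n.
\]
Choose disjoint subsets $S_1, \ldots, S_{m-1}$ of $[n]$ with
$|S_j| = b_j$, and let $S_m$ consist of the remaining elements.

Let $\Phi \subseteq k^n$ be a subspace of dimension $a$. To each
column of the rectangle, we associate the union $T$ of those $S_j$
whose squares meet the column. Then $|T| = \ell$, and
\[
\dim (\Phi \cap k^T) \ \ge \ \sum_j \dim (\Phi \cap k^{S_j}),
\]
the sum being over these squares. For each row, let $U$ be the union
of those $S_j$ whose squares meet the row, and associate to the row
the set $T = [n] \setminus U$. Then $|U| = n - \ell$, so again
$|T| = \ell$, and
\[
\dim (\Phi \cap k^T) \ = \ a - \dim \pr_U(\Phi) \ \ge \ a - \sum_j \dim \pr_{S_j}(\Phi),
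\]
the sum being over the squares which meet the row.

There are $n$ rows and columns in all, and the $j$-th square meets
exactly $b_j$ columns and $b_j$ rows. Adding the $n$ inequalities, we
obtain
\[
\sum_T \dim (\Phi \cap k^T) \ \ge \ a\ell - \sum_{j=1}^{m-1} b_j \lambda_{S_j}(\Phi)
\ \ge \ a \ell - n \max_j \lambda_{S_j}(\Phi).
\]
Hence at least one of the $n$ sets $T$ has the required property.
\end{proof}

\end{document}
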